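# Rieffel deformation of coactions beyond abelian subgroups and regular quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak showed that a continuous action of a locally compact group can be deformed, by a continuous cocycle on the dual of an abelian subgroup, to a continuous action of the twisted quantum group. We prove this for every locally compact quantum group, regular or not, and every measurable dual cocycle on a nilpotent subgroup, or more generally on a subgroup locally of type R. The deformation is then an equivalence of categories. The statement fails for the metabelian group $ax+b$, and for regular quantum groups we determine exactly when it holds. One ingredient is an extension of the Høegh-Krohn–Landstad–Størmer trace theorem to non-compact groups.

## 1. Introduction

Let $G$ be a locally compact quantum group, $H$ a closed quantum subgroup, and $\Omega$ a measurable unitary dual 2-cocycle on $H$. De Commer [DC1] constructed the twisted quantum groups $H_\Omega\subset G_\Omega$. For a continuous action $\delta$ of $G$ on a C\*-algebra $A$, Neshveyev and Tuset [NT] defined a deformed algebra $A_\Omega$ and a candidate $\delta_\Omega$ for the deformed action. The problem is to decide whether $\delta_\Omega$ is a continuous action of $G_\Omega$.

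### Known results

* Kasprzak [K, Theorems 4.3 and 4.4] constructed the deformed continuous action when $G$ is a group, $H$ is abelian and $\Omega$ is continuous.
* Neshveyev and Tuset [NT, §3] obtained it under the hypothesis that $G_\Omega$ is regular.
* Baaj and Crespo [BC] proved that monoidally equivalent quantum groups have equivalent categories of continuous actions, provided both are regular.

The last two results do not apply when $G_\Omega$ is not regular. Their hypothesis is also hard to verify, since twisting can destroy regularity [DC2]. Finding verifiable conditions for regularity of a cocycle is the first open problem listed in [NT]. To my knowledge, the classes of groups for which all dual cocycles were known to be regular are the abelian and compact groups [NT, §2.4] and the discrete groups (by [DC3, DMN]).

### New results

A Lie group, possibly disconnected or discrete, is *of type R* if all eigenvalues of all operators $\operatorname{Ad}g$ have modulus one. Call a locally compact group $H$ *locally of type R* if, for every compact $C\subset H$ and every open neighbourhood $O$ of $e$, there are an open subgroup $L\supset C$ and a compact normal subgroup $P\subset O$ of $L$ such that $L/P$ is a Lie group of type R.

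This class contains:

* all nilpotent locally compact groups, since the compactly generated ones are pro-Lie [HLM] and $\operatorname{Ad}$ is unipotent in a nilpotent Lie group;
* all connected groups of polynomial growth, by the Gleason–Yamabe theorem and [G, J];
* all compact groups and all discrete groups.

**Main Theorem.** *Let $G$ be any locally compact quantum group. Let $H$ be a closed subgroup which is a locally compact group locally of type R, and let $\Omega$ be any measurable dual cocycle on $H$. Then $\delta_\Omega$ is a continuous action of $G_\Omega$ on $A_\Omega$ for every $G$-C\*-algebra $A$. The functor $A\mapsto A_\Omega$ is an equivalence between the categories of $G$-C\*-algebras and $G_\Omega$-C\*-algebras. Moreover, $G_\Omega$ is regular if and only if $G$ is.*

*In contrast, for $G=H=\mathbb R^*\ltimes\mathbb R$ there are $\Omega$ and $A$ such that $\delta_\Omega$ does not even take values in $M(A_\Omega\otimes C_0(G_\Omega))$.*

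This follows from three results. The first moves the regularity hypothesis from $G_\Omega$ to the subgroup that carries the cocycle.

**Theorem A.** *Let $G$ be any locally compact quantum group, $H$ a closed quantum subgroup, and $\Omega$ a dual cocycle on $H$ such that $H_\Omega$ is regular. Then for every $G$-C\*-algebra $A$, the map $\delta_\Omega$ is a continuous action of $G_\Omega$ on $A_\Omega$, and $(A_\Omega)_{\Omega^*}\cong A$ equivariantly. If $H$ is also regular, then $A\mapsto A_\Omega$ is an equivalence of categories.*

The second shows that for regular $G$ this hypothesis is necessary.

**Theorem B.** *Let $G$ be regular, $H$ a closed quantum subgroup, and $\Omega$ a dual cocycle on $H$. The following are equivalent:*

1. *$H_\Omega$ is regular;*
2. *$\delta_\Omega$ is a continuous action for every $G$-C\*-algebra $A$;*
3. *$\delta_\Omega(A_\Omega)\subset M(A_\Omega\otimes C_0(G_\Omega))$ for every unital $G$-C\*-algebra $A$;*
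4. *$G_\Omega$ is regular.*

The implication (4)⇒(2) is the result of [NT] quoted above. The third result makes the hypothesis automatic.

**Theorem C.** *Let $H$ be a locally compact group locally of type R.*

1. *For every integrable ergodic action $\beta$ of $H$ on a von Neumann algebra $N$, the weight defined by $\varphi(a)1=\int_H\beta_g(a)\,dg$ is a trace.*
2. *Every dual cocycle $\Omega$ on $H$ is regular in the sense of [NT], and $H_\Omega$ is regular.*

For compact $H$, part 1 is the theorem of Høegh-Krohn, Landstad and Størmer [HLS].

## 2. Conventions and quoted facts

Square brackets denote the norm-closed linear span. The letter $K$ denotes the compact operators on the Hilbert space of the relevant leg. Slices are always taken with normal functionals. All facts in this section can be found in [NT, §§1–2].

Let $(\hat M,\hat\Delta)$ be the dual of $G$, in standard form on $\mathcal H=L^2(G)$, with multiplicative unitary $\hat W$. Thus
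$$\hat\Delta(x)=\hat W^*(1\otimes x)\hat W,\qquad(\hat\Delta\otimes\iota)(\hat W)=\hat W_{13}\hat W_{23}.$$
We give $C_0(G)=[(\omega\otimes\iota)(\hat W)]$ the coproduct $\Delta(a)=\hat W(a\otimes1)\hat W^*$. This is the flip of the coproduct in [NT], so their left actions become right actions, as in [K].

A *$G$-C\*-algebra* is a C\*-algebra $A$ with a *continuous action*. This is an injective nondegenerate homomorphism $\delta:A\to M(A\otimes C_0(G))$ such that
$$(\delta\otimes\iota)\delta=(\iota\otimes\Delta)\delta,\qquad[(1\otimes C_0(G))\delta(A)]=A\otimes C_0(G).$$
Morphisms are nondegenerate equivariant homomorphisms $A\to M(B)$.

We have $\hat W\in M(K\otimes C_0(G))$, and there is a unitary $V\in M(K\otimes C_0(G))$ with
$$\hat W_{13}\hat W_{12}=V_{23}\hat W_{12}V_{23}^*.\tag{2.1}$$
Let $J,\hat J$ be the modular conjugations. Let $\hat R(x)=Jx^*J$ be the unitary antipode of $\hat M$, and put $t_0(y)=\hat Jy^*\hat J$ for $y\in B(\mathcal H)$. Then $(\hat R\otimes t_0)(\hat W)=\hat W$.

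Call a unitary $U$ on a tensor product of two Hilbert spaces *regular* if
$$(1\otimes K)U(K\otimes1)\subset K\otimes K.$$
The quantum group $G$ is *regular* if $\hat W$ is. Locally compact groups are regular, and regularity is preserved by duality. If $G$ is regular, then
$$[(1\otimes K)V^*(K\otimes1)]=K\otimes K,\qquad[(1\otimes C_0(G))\hat W(K\otimes1)]=K\otimes C_0(G).\tag{2.2}$$

A *dual cocycle* on $G$ is a unitary $\Omega\in\hat M\bar\otimes\hat M$ with
$$(\Omega\otimes1)(\hat\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\hat\Delta)(\Omega).$$
Equivalently,
$$(\hat\Delta\otimes\iota)(\hat W\Omega^*)\,\Omega^*_{12}=(\hat W\Omega^*)_{13}(\hat W\Omega^*)_{23}.\tag{2.3}$$
By [DC1], $(\hat M,\Omega\hat\Delta(\cdot)\Omega^*)$ is the dual of a locally compact quantum group $G_\Omega$, whose multiplicative unitary $\hat W_\Omega$ also acts on $\mathcal H\otimes\mathcal H$. Moreover, there is a unitary $u\in\hat M$ such that
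$$\hat W_\Omega\Omega=(u\otimes1)(\hat R\otimes t_0)(\hat W\Omega^*),\qquad
\hat\Delta(u)^*\Omega^*(u\otimes u)=(\hat R\otimes\hat R)(\Omega_{21}).\tag{2.4}$$
This is the unitary $X=\tilde JJ$ of [NT, §§2.2–2.3]. The unitary $\Omega^*$ is a dual cocycle on $G_\Omega$, and $(G_\Omega)_{\Omega^*}=G$.

A *closed quantum subgroup* $H\subset G$ is given by a normal unital embedding $\gamma:L^\infty(\hat H)\to\hat M$ respecting the coproducts. A dual cocycle $\Omega$ on $H$ gives the dual cocycle $(\gamma\otimes\gamma)(\Omega)$ on $G$, again denoted by $\Omega$. The same $\gamma$ makes $H_\Omega$ a closed quantum subgroup of $G_\Omega$.

For a unitary $U$ on $\mathcal X\otimes\mathcal L$ and a subspace $E\subset B(\mathcal X)$, put
$$\theta_U(x)=U(x\otimes1)U^*,\qquad F_U(E)=[(\iota\otimes\omega)\theta_U(E):\omega\in B(\mathcal L)_*].$$

**The deformation** [NT, §3]. Represent $A$ faithfully and nondegenerately on $\mathcal X_0$. Put $\mathcal X=\mathcal X_0\otimes\mathcal H$, with $\hat M$ acting on the second factor. Then
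$$A_\Omega=C^*\big(F_{\hat W_\Omega\Omega}(\delta(A))\big)\subset M(A\otimes K),\qquad\delta_\Omega=\theta_{\hat W_\Omega}|_{A_\Omega}.$$

## 3. A calculus for the continuity condition

For closed subspaces $E,E'\subset B(\mathcal X)$, write
$$E\xrightarrow{U}E'\quad\text{if}\quad[(1\otimes K)\theta_U(E)]=E'\otimes K.$$
For $U'$ on $\mathcal X\otimes\mathcal L'$, put $U'\odot U=U'_{12}U_{13}$. This is a unitary on $\mathcal X\otimes(\mathcal L'\otimes\mathcal L)$, and $\theta_{U'\odot U}=(\theta_{U'}\otimes\iota)\theta_U$.

Let $\sim$ be the equivalence relation generated by unitary identifications of the auxiliary space $\mathcal L$ and by amplifications $U\mapsto U\otimes1$. The map $F_U$, the relation $\xrightarrow U$, and regularity of $U$ depend only on the class of $U$.

**Lemma 3.1.**

(a) $F_{U'\odot U}=F_{U'}F_U$. If $E\xrightarrow UE'$, then $E'=F_U(E)$.

(b) If $E\xrightarrow UE'\xrightarrow{U'}E''$, then $E\xrightarrow{U'\odot U}E''$.

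(c) If $E\xrightarrow{U'\odot U}E''$, then $F_U(E)\xrightarrow{U'}E''$.

(d) If $E_r\xrightarrow UE_r'$ for $r=1,2$, then $[E_1E_2]\xrightarrow U[E_1'E_2']$.

(e) If $U'\odot U$ is regular, then so is $U'$.

*Proof.* Product functionals span a dense subspace of the predual of a tensor product. The functionals $\omega(k\,\cdot)$ with $k\in K$ span a dense subspace of $B(\mathcal L)_*$. These two facts give (a), and slicing the last leg gives (c).

For (b),
$$[(1\otimes K\otimes K)(\theta_{U'}\otimes\iota)\theta_U(E)]=[(1\otimes K\otimes1)(\theta_{U'}\otimes\iota)(E'\otimes K)]=E''\otimes K\otimes K.$$
For (d),
$$[(1\otimes K)\theta_U(E_1)\theta_U(E_2)]=[(E_1'\otimes K)\theta_U(E_2)]=[E_1'E_2']\otimes K.$$
For (e), slicing the last leg shows that $(1\otimes k')U'\big((\iota\otimes\omega)(U)k\otimes1\big)$ is compact for compact $k,k'$. Since $U$ is unitary, the vectors $(\iota\otimes\omega)(U)\xi$ span a dense subspace of $\mathcal X$. So the operators $(\iota\otimes\omega)(U)k$ span a dense subspace of $K$. ∎

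Part (b) of the next lemma is the argument of Baaj, Skandalis and Vaes [BSV, Proposition 5.8].

**Lemma 3.2.** Let $\pi$ be a normal unital representation of $\hat M$ on $\mathcal X$, and let $Z=(\pi\otimes\iota)(\hat W)$. Suppose that $D=F_Z(D)$.

(a) If $D\xrightarrow ZD$, then $[(1\otimes C_0(G))\theta_Z(D)]=D\otimes C_0(G)$.

(b) If $G$ is regular, then $D\xrightarrow ZD$.

*Proof.* By (2.1),
$$\theta_Z\big((\iota\otimes\omega)\theta_Z(d)\big)=(\iota\otimes\omega\otimes\iota)\big(V_{23}\theta_Z(d)_{12}V_{23}^*\big).$$
Let $S$ be $C_0(G)$ or $K$. Since $(K\otimes S)V=K\otimes S$, the space $[(1\otimes S)\theta_Z(D)]$ is the closed span of the middle-leg slices of
$$Y=[(1\otimes K\otimes S)\,\theta_Z(D)_{12}\,V_{23}^*].$$
In (a), take $S=C_0(G)$. Then $Y=[(D\otimes K\otimes S)V_{23}^*]=D\otimes K\otimes S$.

In (b), take $S=K$. Multiplying $Y$ on the right by $1\otimes K\otimes1$ does not change the closed span of its middle-leg slices. By (2.2), the product has closed span
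$$[(1\otimes K)\theta_Z(D)(1\otimes K)]\otimes K.$$
The middle-leg slices of this space have closed span $F_Z(D)\otimes K=D\otimes K$. ∎

Now fix a dual cocycle $\Omega$ on $G$. Put $\Omega_0=1$, $\Omega_1=\Omega$, $\hat\Delta_j=\Omega_j\hat\Delta(\cdot)\Omega_j^*$, and
$$Z^{00}=\hat W,\qquad Z^{01}=\hat W\Omega^*,\qquad Z^{10}=\hat W_\Omega\Omega,\qquad Z^{11}=\hat W_\Omega.$$
Say that a unitary $U\in\hat M\bar\otimes B(\mathcal L)$ has *type $(j,i)$* if
$$(\Omega_j)_{12}\,(\hat\Delta\otimes\iota)(U)\,(\Omega_i^*)_{12}=U_{13}U_{23}.$$
The unitary $Z^{ji}$ has type $(j,i)$. For $i=j$ this is the pentagon equation. For $i\ne j$ it is (2.3), applied to $(G,\Omega)$ or to $(G_\Omega,\Omega^*)$.

We need Fell absorption on both sides.

**Lemma 3.3.**

(a) If $U$ has type $(j,i)$, then for $k=0,1$,
$$U_{23}Z^{ki}_{12}U_{23}^*=Z^{kj}_{12}U_{13}.\tag{3.1}$$
In particular $Z^{kj}\odot U\sim Z^{ki}$.

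(b) If $U$ has type $(1,0)$, then $U\odot Z^{0i}\sim Z^{1i}$ for $i=0,1$.

(c) If $U$ has type $(j,j)$, then $U\odot Z^{jj}\sim Z^{jj}$.

*Proof.* (a) We have $(Z^{kj})^*(1\otimes x)Z^{kj}=\hat\Delta_j(x)$ and $Z^{kj}\Omega_j\Omega_i^*=Z^{ki}$. Hence
$$U_{13}U_{23}=(\hat\Delta_j\otimes\iota)(U)(\Omega_j\Omega_i^*)_{12}=(Z^{kj}_{12})^*U_{23}Z^{ki}_{12}.$$

(b) Let $t$ be the transposition of $B(\mathcal L)$ in an orthonormal basis. Put $U'=(u^*\otimes1)U$ and $\bar U=(\hat R\otimes t)(U')$. The second identity in (2.4) gives
$$(\hat\Delta\otimes\iota)(U')=(\hat R\otimes\hat R)(\Omega_{21})_{12}\,U'_{13}U'_{23}.$$
Apply the anti-automorphism $\hat R\otimes\hat R\otimes t$ and flip the first two legs. Since $\hat R$ reverses the coproduct, we get
$$(\hat\Delta\otimes\iota)(\bar U)=\bar U_{13}\bar U_{23}\Omega_{12}.$$
So $\bar U$ has type $(0,1)$, and (a) gives $\bar U_{23}Z^{01}_{12}\bar U_{23}^*=Z^{00}_{12}\bar U_{13}$.

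Apply $\hat R\otimes t_0\otimes t$ to this identity and multiply on the left by $u\otimes1\otimes1$. With $T=(t_0\otimes t)(\bar U)$, the first identity in (2.4) gives
$$T_{23}^*Z^{10}_{12}T_{23}=U_{13}Z^{00}_{12}.$$
This is the case $i=0$. Since $T\in\hat M'\bar\otimes B(\mathcal L)$, the unitaries $T_{23}$ and $\Omega_{12}$ commute. Multiplying on the right by $\Omega^*_{12}$ gives the case $i=1$.

(c) Apply (b) to the trivial cocycle on $G$ or on $G_\Omega$. ∎

These equivalences are implemented on the auxiliary legs. They therefore remain valid in every normal unital representation of the first leg.

## 4. Proof of Theorem A

Let $Z_H^{ji}$ be the four unitaries associated with $(H,\Omega)$, and put $z^{ji}=(\gamma\otimes\iota)(Z_H^{ji})$. Then $z^{ji}$ has type $(j,i)$ for $(G,\Omega)$. Lemma 3.3(a), applied to $G$ and to $H$, gives
$$Z^{kj}\odot Z^{ji}\sim Z^{ki},\qquad z^{kj}\odot z^{ji}\sim z^{ki}.\tag{4.1}$$
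Parts (b) and (c) give
$$z^{10}\odot Z^{0i}\sim Z^{1i},\qquad z^{jj}\odot Z^{jj}\sim Z^{jj}.\tag{4.2}$$
Neither (4.1) nor (4.2) uses regularity.

Put $E=\delta(A)$ and $D=F_{Z^{10}}(E)$.

**Step 1: consequences of the continuity of $\delta$.** Since $\theta_{Z^{00}}\delta=(\delta\otimes\iota)\delta$, we have $E\xrightarrow{Z^{00}}E$. As $Z^{00}\sim Z^{01}\odot Z^{10}$, Lemma 3.1(c) gives
$$D\xrightarrow{Z^{01}}E.\tag{4.3}$$
Also $E=F_{Z^{00}}(E)$. So (4.2) and Lemma 3.1(a) give $F_{z^{10}}(E)=D$ and $F_{z^{00}}(E)=E$. By (4.1) it follows that
$$F_{z^{11}}(D)=D,\qquad F_{z^{01}}(D)=E.$$

**Step 2: regularity of $H_\Omega$.** Lemma 3.2(b), applied to $H_\Omega$, gives $D\xrightarrow{z^{11}}D$. As $z^{11}\sim z^{10}\odot z^{01}$, Lemma 3.1(c) gives
$$E\xrightarrow{z^{10}}D.\tag{4.4}$$
Since $[EE]=E$, Lemma 3.1(d) shows that $[DD]=D$. The space $D$ is self-adjoint by its definition. Hence $D$ is a C\*-algebra and $D=A_\Omega$. By (4.4), $D$ acts nondegenerately on $\mathcal X$, because $E$ does.

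**Step 3: continuity of $\delta_\Omega$.** Compose (4.3) and (4.4), and use $z^{10}\odot Z^{01}\sim Z^{11}$. This gives $D\xrightarrow{Z^{11}}D$. By Lemma 3.2(a), applied to $G_\Omega$,
$$[(1\otimes C_0(G_\Omega))\delta_\Omega(D)]=D\otimes C_0(G_\Omega).$$
This identity and its adjoint show that $\delta_\Omega$ is a nondegenerate homomorphism into $M(D\otimes C_0(G_\Omega))$. It is clearly injective. The coaction identity follows from the pentagon equation for $\hat W_\Omega$.

**Step 4: deforming back.** Let $U$ have type $(0,i)$. By (3.1), for $x\in B(\mathcal X)$,
$$U_{23}\big(\theta_{Z^{1i}}(x)\otimes1\big)U_{23}^*=(\theta_{Z^{10}}\otimes\iota)\theta_U(x).\tag{4.5}$$
Take $U=Z^{01}$ and $x\in D$. By definition, the last-leg slices of the left side generate $(A_\Omega)_{\Omega^*}$. By (4.3), those of the right side have closed span $\theta_{Z^{10}}(E)$. Thus
$$\eta_A=\theta_{Z^{10}}\circ\delta:A\longrightarrow(A_\Omega)_{\Omega^*}$$
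is an isomorphism. Equation (4.5) with $U=Z^{00}$ and $x\in E$ says that $\eta_A$ is equivariant.

**Step 5: morphisms.** Let $f:A\to M(B)$ be a morphism, and put $f_\Omega=(f\otimes\iota)|_{A_\Omega}$. Applying $f$ in the first tensor factor commutes with all the maps $\theta$ and all the slices used above. So (4.4) gives
$$\delta_B(f(A))\xrightarrow{z^{10}}f_\Omega(A_\Omega),\qquad\delta_B(B)\xrightarrow{z^{10}}B_\Omega.$$
Since $[f(A)B]=B$, Lemma 3.1(d) gives $[f_\Omega(A_\Omega)B_\Omega]=B_\Omega$. Hence $f_\Omega$ is a nondegenerate homomorphism into $M(B_\Omega)$. The same commutation shows that $f_\Omega$ is equivariant, that $f\mapsto f_\Omega$ is functorial, and that $\eta$ is natural.

If $H$ is regular, everything above also applies to $(G_\Omega,H_\Omega,\Omega^*)$. By Step 4 the two deformation functors are then quasi-inverse. ∎

**Remark.** By (4.2) and Lemmas 3.1(c) and 3.2(a), the restricted action $\theta_{z^{00}}$ of $H$ on $E\cong A$ is continuous. By (3.1) for $H$, its deformation is $\theta_{z^{01}}(F_{z^{10}}(E))\cong A_\Omega$. So the algebra $A_\Omega$ depends only on the restricted action. For abelian $H$ and a continuous cocycle it is therefore the algebra used in [K], up to the convention for the cocycle; see [BNS, NT].

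## 5. Proof of Theorem B

The implication (1)⇒(2) is Theorem A, and (2)⇒(3) is trivial.

**(4)⇒(1).** By (4.2) and Lemma 3.1(e), the unitary $z^{11}=(\gamma\otimes\iota)(Z_H^{11})$ is regular. The faithful normal representation $\gamma$ becomes unitarily equivalent to the standard representation after both are amplified. Amplifying the first leg does not affect regularity of a unitary. Hence $Z_H^{11}$ is regular.

**(3)⇒(4).** We use a linking algebra, in the spirit of [BSV, §5]. Let $\mathcal X_0=\mathcal H\oplus\mathbb C$, and let $U=\hat W\oplus1$ act on $\mathcal X_0\otimes\mathcal H$. Put
$$A=K(\mathcal X_0)+\mathbb C1,\qquad\delta=\theta_U.$$
By (2.2), $[(1\otimes C_0(G))U(K\otimes1)]=K\otimes C_0(G)$. Also $U\in M(K\otimes C_0(G))$ and $(\iota\otimes\Delta)(U)=U_{12}U_{13}$. So $\delta$ is a continuous action.

Regard $\xi\in\mathcal H=B(\mathbb C,\mathcal H)$ as an element of $A$, and write $\xi_1=\xi\otimes1\otimes1$. Then $\delta(\xi)=Z^{00}(\xi\otimes1)$, and (3.1) gives
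$$\theta_{Z^{10}}(\delta(\xi))=Z^{10}_{23}Z^{00}_{12}(Z^{10}_{23})^*\xi_1=Z^{01}_{12}Z^{10}_{13}\xi_1.$$
The vectors $(\iota\otimes\omega)(Z^{10})\xi$ span a dense subspace of $\mathcal H$. Slicing the last leg therefore shows that
$$d_\zeta=Z^{01}(\zeta\otimes1)\in A_\Omega\quad\text{for every }\zeta\in\mathcal H.$$
By (3.1) again, $\delta_\Omega(d_\zeta)=Z^{01}_{12}Z^{11}_{13}\zeta_1$.

The algebra $A_\Omega$ is unital. So (3) implies that for every $k\in K$,
$$Z^{01}_{12}\,(1\otimes1\otimes k)\,Z^{11}_{13}\zeta_1\in A_\Omega\otimes K.$$
Multiply on the left by $(Z^{01}_{12})^*$ and slice the middle leg with a normal state. We find that $(1\otimes k)Z^{11}(\zeta\otimes1)$ lies in $B(\mathbb C,\mathcal H)\otimes K$, and so is compact. Thus $Z^{11}=\hat W_\Omega$ is regular. ∎

## 6. The trace theorem

We prove Theorem C(1). As in [HLS], we multiply many translates of one element and compare exponential with polynomial growth. Since $H$ is not compact, we confine the successive increments of the translations to a compact set. We control the resulting loss by the one-dimensional case of the argument for the Lovász local lemma [EL].

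A Lie group of type R is unimodular, since $|\det\operatorname{Ad}g|=1$. Hence the open subgroups $L$ in the definition are unimodular, and so is $H$. We also need the following classical fact.

**Lemma 6.1.** Let $Q$ be a Lie group of type R and $C\subset Q$ a compact set. Then $\|\operatorname{Ad}(c_1\cdots c_n)\|$, for $c_i\in C$, is bounded by a polynomial in $n$.

*Proof.* Let $d=\dim Q$, and take a composition series of the complexified adjoint representation. On each irreducible quotient, the image of $Q$ has bounded traces, and it spans the full matrix algebra by Burnside's theorem. Since the trace form is nondegenerate, this image is bounded.

Now expand a product of $n$ block triangular matrices $\operatorname{Ad}c_i$. Each block of the product is a sum of $O(n^d)$ terms. Each term consists of fewer than $d$ off-diagonal blocks, separated by runs of diagonal blocks. The off-diagonal blocks are bounded because $C$ is compact. The product of each run is bounded by the first paragraph. ∎

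Let $\Lambda:\mathfrak N\to L^2(N,\varphi)$ be the GNS map, and put $\|a\|_2=\varphi(a^*a)^{1/2}$. The weight $\varphi$ is normal and faithful. It is semifinite by the definition of integrability, and $\beta$-invariant by unimodularity. For $a,b\in\mathfrak N$,
$$\int_H\|\beta_g(a)b\|_2^2\,dg=\|a\|_2^2\|b\|_2^2=\int_H\|a\beta_g(b)\|_2^2\,dg.\tag{6.1}$$
The first equality is the definition of $\varphi$, evaluated at the vector $\Lambda(b)$. The second follows by invariance and unimodularity.

For $h\in H^n$, put $g_j=h_1\cdots h_j$ and
$$\Pi(a_0,\dots,a_n)(h)=a_0\,\beta_{g_1}(a_1)\cdots\beta_{g_n}(a_n),\qquad a_j\in\mathfrak N\cap\mathfrak N^*.$$
By (6.1), integrating over the single variable $h_j$ splits the product:
$$\int_H\|\Pi(a_0,\dots,a_n)\|_2^2\,dh_j=\|\Pi(a_0,\dots,a_{j-1})\|_2^2\;\|\Pi(a_j,\dots,a_n)\|_2^2.\tag{6.2}$$
The factors on the right are evaluated at $(h_1,\dots,h_{j-1})$ and $(h_{j+1},\dots,h_n)$. The same identity holds for the adjoints. Iterating it gives
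$$\int_{H^n}\|\Pi(a_0,\dots,a_n)(h)^*\|_2^2\,dh=\prod_{j=0}^n\|a_j^*\|_2^2.\tag{6.3}$$

Suppose that $\varphi$ is not a trace.

**Step 1: a smooth element violating the trace identity.** There is $x\in N$ with $\varphi(xx^*)<\varphi(x^*x)$. We may assume that both numbers are finite. Indeed, take positive contractions $e_\nu\in\mathfrak N$ converging strongly to $1$. Then $xe_\nu\in\mathfrak N$ and $\|(xe_\nu)^*\|_2\le\|x^*\|_2$, while $\liminf\|xe_\nu\|_2\ge\|x\|_2$ by lower semicontinuity. So we may replace $x$ by some $xe_\nu$.

After normalizing $x$, we can use (6.1) to choose $\varepsilon\in(0,\frac14)$ and a compact set $C\subset H$ such that
$$\|x\|_2=1,\qquad\lambda:=\|x^*\|_2^2<1-2\varepsilon,\qquad\int_C\|x\beta_h(x)\|_2^2\,dh>1-\varepsilon.\tag{6.4}$$
By (6.1), the last integral is continuous in $x$ for the norm $\|\cdot\|_2$.

Choose $O$ so that $\|\beta_g(x)-x\|_2$ is small for $g\in O$. Take $L$ and $P$ for this $C$ and $O$, and put $Q=L/P$. Choose $f\in C_c^\infty(Q)$ nonnegative, with integral one, whose pullback to $L$ is supported in $O$. Then
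$$x'=\int_Lf(gP)\beta_g(x)\,dg$$
is close to $x$ in $\|\cdot\|_2$, and $\|x'^*\|_2\le\|x^*\|_2$. So if $O$ is small enough, $x'/\|x'\|_2$ still satisfies (6.4), with a new value of $\lambda$. We rename this element $x$.

Let $N^\infty$ be the \*-algebra of norm-smooth vectors for the action of $Q$ on the fixed point algebra $N^P$. Fix a basis $X_1,\dots,X_d$ of the Lie algebra of $Q$. Write $\partial_X$ for the derivation of $N^\infty$ defined by $X$. For a word $I$ in the basis, write $\partial_I$ for the corresponding composition of derivations.

Our element $x$ lies in $N^\infty$. Each $\partial_Ix$ is the original element smeared with a function in $C_c^\infty(Q)$, so it lies in $\mathfrak N\cap\mathfrak N^*$.

Put $y_n=\Pi(x,\dots,x)$, with $n+1$ factors, and
$$p_0=1,\qquad p_n=\int_{C^n}\|y_n(h)\|_2^2\,dh,$$
where $C^n$ is the Cartesian power.

**Step 2: a lower bound.** Let $n\ge2$. By (6.2) with $j=n$,
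$$p_{n-1}-p_n=\int_{C^{n-1}\times(H\setminus C)}\|y_n\|_2^2\;\le\int_{C^{n-2}\times H\times(H\setminus C)}\|y_n\|_2^2.$$
By (6.2) with $j=n-1$, the last integral equals $p_{n-2}(1-p_1)$. Hence
$$p_n\ge p_{n-1}-\varepsilon p_{n-2}.$$
We claim that $p_n\ge(1-2\varepsilon)p_{n-1}$. For $n=1$ this follows from (6.4). If it holds for $n-1$, then $p_{n-2}\le2p_{n-1}$, and the displayed inequality gives it for $n$. Therefore
$$p_n\ge(1-2\varepsilon)^n.\tag{6.5}$$

**Step 3: a Sobolev inequality.** Let $m=d+1$. For $y\in N^\infty$ and a unit vector $\xi\in L^2(N,\varphi)$, consider the smooth Hilbert-space-valued function $q\mapsto\beta_q(y)\xi$ on $Q$. Its derivatives along left-invariant vector fields are $\beta_q(\partial_Iy)\xi$. The local Sobolev inequality at the identity gives
$$\|y\xi\|^2\le c\sum_{|I|\le m}\int_L\|\beta_g(\partial_Iy)\xi\|^2\,dg\le c\sum_{|I|\le m}\|\partial_Iy\|_2^2,$$
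with $c$ independent of $y$ and $\xi$. Apply this to $y^*$ and take the supremum over $\xi$. Since $\|y^*\|=\|y\|$, we obtain
$$\|y\|^2\le c\sum_{|I|\le m}\|(\partial_Iy)^*\|_2^2.\tag{6.6}$$

**Step 4: an upper bound.** We have $y_{n+1}=y_n\,\beta_{g_{n+1}}(x)$, so $\|y_{n+1}\|_2\le\|y_n\|$. Also $y_n(h)\in N^\infty$ for $h\in C^n$. Writing $|C|$ for the Haar measure of $C$, we get from (6.6)
$$p_{n+1}\le c\,|C|\sum_{|I|\le m}\int_{C^n}\|(\partial_Iy_n(h))^*\|_2^2\,dh.\tag{6.7}$$

Expand $\partial_Iy_n(h)$ by the Leibniz rule, using $\partial_X\beta_g=\beta_g\partial_{\operatorname{Ad}(g^{-1})X}$. The result is a sum of at most $(1+(n+1)d)^m$ terms of the form
$$b(h)\,\Pi(\partial_{I_0}x,\dots,\partial_{I_n}x)(h),\qquad\sum_j|I_j|=|I|.$$
The list of tuples $(I_0,\dots,I_n)$ does not depend on $h$. Each coefficient $b(h)$ is a product of at most $m$ matrix entries of the operators $\operatorname{Ad}(g_j^{-1})$. By Lemma 6.1, it is bounded on $C^n$ by a polynomial in $n$.

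In each term at most $m$ of the words $I_j$ are nonempty. So (6.3) gives
$$\int_{H^n}\|\Pi(\partial_{I_0}x,\dots,\partial_{I_n}x)^*\|_2^2\le B^m\lambda^{n+1},\qquad B=\lambda^{-1}\max_{|I|\le m}\|(\partial_Ix)^*\|_2^2\ge1.$$
Here $\lambda>0$ because $\varphi$ is faithful. By (6.7) and the triangle inequality, there is a polynomial $r$ with
$$p_{n+1}\le r(n)\lambda^{n+1}\quad\text{for all }n.$$
Since $\lambda<1-2\varepsilon$, this contradicts (6.5). So $\varphi$ is a trace. ∎

## 7. Regularity of cocycles and the Main Theorem

### Proof of Theorem C(2)

We use the notation of §3 for the pair $(H,\Omega)$. Let $\rho$ be the right regular representation of $H$, and put
$$S=C_r^*(\hat H;\Omega)=[(\omega\otimes\iota)(Z^{01})],\qquad N=S''.$$
We use two known facts.

* By [VV, §1] (see [BGNT1, §2.2]), $\beta=\operatorname{Ad}\rho$ is an integrable ergodic action on $N$. The space $L^2(H)$ is the GNS space of the associated weight $\varphi$. As $H$ is unimodular, $\rho_g\Lambda(a)=\Lambda(\beta_g(a))$. Moreover $(\omega\otimes\iota)(Z^{01})\in\mathfrak N$ for every compactly supported $\omega$ in the Fourier algebra, so $S\cap\mathfrak N$ is dense in $S$.
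* By definition, the cocycle $\Omega$ is regular if $[S\,\rho(C_c(H))]=K$. By [NT, §2.4], this is equivalent to $S\,\rho(C_c(H))\subset K$, and it implies $(K\otimes1)Z^{01}(1\otimes K)\subset K\otimes K$.

By part 1, $\varphi$ is a trace. Let $e_1,\dots,e_r\in\mathfrak N$ be orthonormal in the GNS inner product. Then so are $e_1^*,\dots,e_r^*$. By the polarized form of (6.1), the functions
$$\Phi_{ij}(g)=\Lambda(\beta_g(e_i)e_j^*)$$
are orthonormal in $L^2(H;L^2(N,\varphi))$. For $x\in\mathfrak N$ and $f\in C_c(H)$, the trace property gives
$$\langle x\rho(f)\Lambda(e_i),\Lambda(e_j)\rangle=\int_Hf(g)\,\varphi(x\beta_g(e_i)e_j^*)\,dg=\langle\Phi_{ij},\bar f\otimes\Lambda(x^*)\rangle.$$
By Bessel's inequality,
$$\sum_{i,j}|\langle x\rho(f)\Lambda(e_i),\Lambda(e_j)\rangle|^2\le\|f\|_2^2\|x\|_2^2.$$
Since $\Lambda(\mathfrak N)$ is dense, $x\rho(f)$ is a Hilbert–Schmidt operator. Hence $S\,\rho(C_c(H))\subset K$, and the cocycle $\Omega$ is regular.

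It remains to pass from $\Omega$ to $H_\Omega$ (compare [BC]). We now know that $(K\otimes1)Z^{01}(1\otimes K)\subset K\otimes K$. By (2.4),
$$Z^{10}=(uJ\otimes\hat J)(Z^{01})^*(J\otimes\hat J),$$
so $Z^{10}$ is a regular unitary. Since $Z^{11}\odot Z^{10}\sim Z^{10}$, Lemma 3.1(e) shows that $Z^{11}$ is regular. Thus $H_\Omega$ is regular. ∎

### Proof of the Main Theorem

The group $H$ is regular, and $H_\Omega$ is regular by Theorem C. So Theorem A gives the continuity of $\delta_\Omega$ and the equivalence of categories. Theorem B, applied to $(G,H,\Omega)$ and to $(G_\Omega,H_\Omega,\Omega^*)$, shows that $G$ is regular if and only if $G_\Omega$ is.

For $G=\mathbb R^*\ltimes\mathbb R$, take the dual cocycle $\Omega$ found by Stachura and studied in [BGNT1]. It is proved there that the dual of $G_\Omega$ is the bicrossed product of a matched pair of two copies of $\mathbb R^*$ in $\mathbb R^*\ltimes\mathbb R$. By [BSV, Theorem 3.11], such a bicrossed product is regular only if multiplication is a homeomorphism from the product of the two subgroups onto the ambient group. That is impossible here, since $\mathbb R^*\times\mathbb R^*$ has four connected components and $\mathbb R^*\ltimes\mathbb R$ has two.

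So $G_\Omega$ is not regular. By §5, the algebra $A=K(L^2(G)\oplus\mathbb C)+\mathbb C1$ satisfies $\delta_\Omega(A_\Omega)\not\subset M(A_\Omega\otimes C_0(G_\Omega))$. ∎

**Examples.** The Main Theorem goes beyond [NT] and [BC] even for abelian $H$. For instance, take the non-regular quantum group $G=E_q(2)\times E_q(2)$ and $H=\mathbb T^2$. Every twist $G_\Omega$ is non-regular, yet every continuous action deforms continuously.

Dual cocycles on non-abelian nilpotent Lie groups are provided by [BGNT2], where one is constructed on $Q\ltimes V$ from a bijective 1-cocycle $Q\to\hat V$. One may take $Q=1+R$, $\hat V=R$ and the 1-cocycle $1+r\mapsto r$, for any finite-dimensional nilpotent associative real algebra $R$ with $R^2\neq0$.
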